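\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dB}{\partial BMO}
\newcommand{\Sb}{\overline{\mathcal{S}}^{\partial BMO}}

\begin{document}

\begin{center}
{\LARGE\textbf{A short proof of global existence\\[2mm]
for the 2D Navier--Stokes equation\\[2mm]
with data of infinite energy}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{R\'esum\'e}

\medskip

On red\'emontre un th\'eor\`eme de P.~Germain~: dans le plan, toute donn\'ee
de divergence nulle dans $\Sb$ engendre une unique solution globale, dont la
norme $\dB$ cro\^{\i}t moins vite que toute puissance du temps. Un seul
argument de contraction suffit \`a construire la solution et \`a la prolonger.

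\bigskip

\textbf{Abstract}

\medskip

We give a short proof of a theorem of P.~Germain: in the plane, every
divergence-free datum in the closure of the Schwartz class in $\dB$ generates
a unique global solution, whose $\dB$ norm grows more slowly than any power
of time. One contraction argument serves both to construct the solution and
to continue it. No regularisation or compactness argument is needed.

\section{Introduction}

\subsection{The Navier--Stokes equations}

The velocity $u$ and the pressure $p$ of an incompressible fluid of unit
viscosity filling $\R^2$ obey
\begin{equation*}
(NS)\left\{\begin{array}{l}
\partial_t u-\Delta u+u\cdot\nabla u=-\nabla p\\
\dv u=0\\
u_{|t=0}=u_0\,.
\end{array}\right.
\end{equation*}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $C$ for absolute
constants. The time shift of a function $f$ is denoted by
$f^\tau(t)=f(\tau+t)$.

\subsection{Solutions of finite energy}

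For $u_0\in L^2$, global existence and uniqueness go back to
Leray~\cite{Leray33} and Ladyzhenskaya~\cite{Lady}. We do not use their
theorem, only Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_4^4\le C\|f\|_2^2\|\nabla f\|_2^2,\qquad f\in H^1(\R^2).
\end{equation}

\subsection{The integral equation}

Let $\PP$ be the Leray projector, let $(\dv F)_j=\sum_i\partial_iF_{ij}$, and
set
$$
B(f,g)(t)=\int_0^t e^{(t-s)\Delta}\PP\dv(f\otimes g)(s)\,ds .
$$
For $0<T\le\infty$, with $D(x,R)$ the disc of centre $x$ and radius $R$, put
$$
\|f\|_{\mathcal C,T}=\sup_{x\in\R^2,\ 0<R<\sqrt T}
\Big(\frac1{\pi R^2}\int_0^{R^2}\!\!\int_{D(x,R)}|f|^2\,dy\,dt\Big)^{1/2}.
$$
The kernel of $e^{t\Delta}\PP\dv$ is bounded by $C(\sqrt t+|x|)^{-3}$
(see \cite[Chapter~11]{LR}). Hence $B(f,g)(t)$ is a well-defined tempered
distribution for $t<T$ whenever $\|f\|_{\mathcal C,T}$ and
$\|g\|_{\mathcal C,T}$ are finite. A \emph{solution on $[0,T)$} with
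divergence-free datum $u_0$ is a field $u$ such that
$\|u\|_{\mathcal C,T'}<\infty$ for all $T'<T$ and
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-B(u,u)(t),\qquad 0<t<T .
\end{equation}
The semigroup law gives
\begin{equation}\label{semi}
B(f,g)(\tau+t)=e^{t\Delta}B(f,g)(\tau)+B(f^\tau,g^\tau)(t).
\end{equation}
Thus a solution can be restarted at any time $\tau$, and a solution with
datum $u(\tau)$ can be appended to $u|_{[0,\tau]}$.

We also recall the energy identity for the linear Stokes system, a standard
consequence of Plancherel's theorem. Let $T<\infty$, let $a\in L^2$ be
divergence-free, let $F\in L^2((0,T)\times\R^2)$, and set
$v(t)=e^{t\Delta}a-\int_0^te^{(t-s)\Delta}\PP\dv F(s)\,ds$. Then
$v\in L^2(0,T;H^1)$, the function $\|v(t)\|_2^2$ is absolutely continuous,
and for almost every $t$
\begin{equation}\label{stokes}
\frac d{dt}\|v\|_2^2+2\|\nabla v\|_2^2=2\sum_{i,j}\int F_{ij}\,\partial_iv_j\,dx .
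\end{equation}

\subsection{Critical spaces for the initial data}

The space $\dB$, also written $BMO^{-1}$, consists of the tempered
distributions $a$ for which
$\|a\|_{\dB}=\|e^{t\Delta}a\|_{\mathcal C,\infty}$ is finite. We denote by
$\Sb$ the closure in it of the Schwartz class $\mathcal S$. Since
$e^{t\Delta}$ is a contraction on $L^2$,
\begin{equation}\label{embed}
\|a\|_{\dB}\le\|a\|_2 .
\end{equation}
The elements of $\dB$ are the sums of first derivatives of $BMO$ functions,
with equivalent norms~\cite{KT}, and the Riesz transforms are bounded on
$BMO$~\cite{Stein}. So $\PP$ is bounded on $\dB$; it is the identity on
divergence-free fields.

Gallagher and Planchon~\cite{GP} proved global existence for large data in
the critical Besov spaces $\dot B^{2/p-1}_{p,q}$, $p,q<\infty$. Following
Calder\'on~\cite{Cal}, they split the datum into a small part and a part of
finite energy. Germain~\cite{G1,G2} extended this method to $\Sb$.

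\subsection{Koch--Tataru solutions}

For $0<T\le\infty$, let $X_T$ be the Banach space with norm
$$
\|f\|_{X_T}=\sup_{0<t<T}\sqrt t\,\|f(t)\|_\infty
+\sup_{0<t<T}t\,\|\nabla f(t)\|_\infty+\|f\|_{\mathcal C,T}.
$$
Covering large discs by small ones shows that extension by zero maps $X_T$
into $X_\infty$, with norm at most $C$. The only nonlinear result we import
is the estimate behind the small-data theory.

\begin{theo}[Koch--Tataru \cite{KT}]\label{thKT}
There is $\eta>0$ such that, for all $0<T\le\infty$,
\begin{equation}\label{KT}
\|e^{t\Delta}a\|_{X_\infty}\le C\|a\|_{\dB},\qquad
\|B(f,g)\|_{X_T}\le\eta\,\|f\|_{X_T}\|g\|_{X_T}.
\end{equation}
\end{theo}

The norm used in \cite{KT} has no gradient term, but adding it costs nothing
(see also \cite{GPS}). For the heat flow, use
$\|\nabla e^{t\Delta/2}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. For $B$,
formula~(\ref{semi}) at time $t/2$ and the Leibniz rule give
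$$
\|\nabla B(f,g)(t)\|_\infty\le\frac C{\sqrt t}\,\|B(f,g)(t/2)\|_\infty
+C\|f\|_{X_T}\|g\|_{X_T}\int_{t/2}^t\frac{ds}{\sqrt{t-s}\;s^{3/2}},
$$
which is at most $Ct^{-1}\|f\|_{X_T}\|g\|_{X_T}$. Finite $T$ reduces to
$T=\infty$ through extension by zero. From now on $\eta$ is any fixed
constant for which (\ref{KT}) holds.

For divergence-free $u_0\in\Sb$, these estimates yield the \emph{local
Koch--Tataru solution}. It belongs to $X_{T}$ for some $T>0$, and its norm in
$X_h$ tends to $0$ with $h$.

\medskip

We need three more estimates, all elementary.

\begin{lemm}\label{elem}
There is a constant $C_0$ such that, for all $\tau\ge0$ and $0<t<T$,
\begin{gather}
\|e^{s\Delta}a\|_{X_T}\le C_0T^{1/4}\|a\|_4,\label{L4}\\
\|B(f,g)(t)\|_2,\ \|B(g,f)(t)\|_2\le\pi\|f\|_{X_T}\sup_{0<s<T}\|g(s)\|_2,
\label{L2}\\
\|f^\tau\|_{X_\infty}\le2\|f\|_{X_\infty}.\label{shift}
\end{gather}
\end{lemm}

\textsc{Proof:} Estimate (\ref{L4}) follows from
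$\|e^{s\Delta}a\|_\infty+\sqrt s\,\|\nabla e^{s\Delta}a\|_\infty\le
Cs^{-1/4}\|a\|_4$.

By Plancherel's theorem $\|e^{r\Delta}\PP\dv F\|_2\le r^{-1/2}\|F\|_2$, and
$\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. This proves (\ref{L2}).

A shift does not increase the first two terms of the $X_\infty$ norm. In the
third, a cylinder with $R^2\le\tau$ contributes at most
$R\sup_{t>\tau}\|f(t)\|_\infty\le\sup_t\sqrt t\,\|f(t)\|_\infty$. If
$R^2>\tau$, the shifted cylinder lies in $(0,2R^2)\times D(x,\sqrt2R)$ and
contributes at most $\sqrt2\,\|f\|_{\mathcal C,\infty}$. This proves
(\ref{shift}). $\blacksquare$

\section{Study of $(NS)$ for $u_0\in\Sb$}

\subsection{Main result}

For $0<T\le\infty$ define
$$
u\in\mathcal E(T)\iff\left\{\begin{array}{ll}
(i)&\|u\|_{\mathcal C,T'}<\infty\ \text{ for all }T'<T,\\[1mm]
(ii)&\displaystyle\lim_{h\to0}\|u^\tau\|_{X_h}<\frac1{2\eta}
\ \text{ for all }\tau\in[0,T).
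\end{array}\right.
$$
Then $\mathcal E=\mathcal E(\infty)$ is the uniqueness class of \cite{G1}.
(The local boundedness to the right of each $\tau$, which is also required
there, follows from $(ii)$.)

We call a solution on $[0,T)$ \emph{regular} if it satisfies $(ii)$ at
$\tau=0$ and if $u$ and $\nabla u$ are bounded on $I\times\R^2$ for every
compact $I\subset(0,T)$. In that case $\|u^\tau\|_{X_h}=O(\sqrt h)$ for each
$\tau>0$. Hence a regular solution belongs to $\mathcal E(T)$, and its shifts
are regular. The local Koch--Tataru solution is regular.

\begin{theo}[Germain \cite{G1,G2}]\label{main}
Let $u_0\in\Sb(\R^2)$ be divergence-free. Then $(NS)$ has a global solution
$u\in\mathcal E$ with datum $u_0$, and it has no other solution in
$\mathcal E$. This solution is regular, extends the local Koch--Tataru
solution, and takes its values in $\Sb$. For every $\delta>0$ there is a
constant $C(\delta,u_0)$ such that
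$$
\|u(t)\|_{\dB}\le C(\delta,u_0)\,(1+t^\delta)\qquad\text{for all }t>0 .
$$
\end{theo}

\begin{rema}\upshape
Global existence alone also follows from the theorem of Giga, Matsui and
Sawada~\cite{GMS} on bounded data, as noted in \cite{G1}. That route does not
give the growth estimate, and we do not use it. The large-time behaviour of
the finite-energy part, under further integrability assumptions on the small
part, is considered in~\cite{BN}.
\end{rema}

The uniqueness statement is used during the construction, in the following
form. Its proof, in Section~\ref{secuniq}, relies only on (\ref{KT}).

\begin{prop}\label{uniq}
Two solutions in $\mathcal E(T)$ with the same datum coincide.
\end{prop}

\subsection{Construction of the solution}\label{seccons}

As in \cite{GP,G1}, we write $u=w+v$, where $w$ is a small global solution,
and we estimate the energy of $v$. The difference is that we never leave the
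space $X_T$. The contraction below carries the $L^2$ bound with it, and by
(\ref{L4}) it can be restarted at any time $\tau$ with a lifespan of order
$\|v(\tau)\|_4^{-4}$. Blow-up at $T^*$ would therefore force
$\|v(\tau)\|_4^4\gtrsim(T^*-\tau)^{-1}$, whereas the energy estimate makes
$\|v\|_4^4$ integrable.

The devices involved are classical. Contracting in one norm on a set bounded
in another is a method of Kato~\cite{Kato}. Reading a blow-up rate from a
lifespan goes back to Leray~\cite{Leray34}, and an $L^4$ lifespan for a
perturbed system appears in Abe's work on exterior domains~\cite{Abe}.

\medskip

Set $\kappa=1/(8\max(\eta,\pi))$.

\begin{lemm}\label{fix}
Let $0<T\le\infty$, and let $w$ be a solution on $[0,T)$ with datum $b$ and
$\|w\|_{X_T}\le\kappa$. Let $a$ be divergence-free, with
$\alpha:=\|e^{t\Delta}a\|_{X_T}\le\kappa$. Then there is a regular solution
$w+v$ on $[0,T)$ with datum $b+a$ such that
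\begin{equation}\label{ball}
\|v\|_{X_T}\le2\alpha,\qquad\sup_{0<t<T}\|v(t)\|_2\le2\|a\|_2 .
\end{equation}
The second condition is understood to be void if $a\notin L^2$.
\end{lemm}

\textsc{Proof:} The set $K$ of fields satisfying (\ref{ball}) is closed in
$X_T$, by Fatou's lemma. We need a fixed point in $K$ of
$$
\Phi(v)=e^{t\Delta}a-B(w+v,v)-B(v,w).
$$
For $v\in K$ we have $\|w+v\|_{X_T}\le3\kappa$. So (\ref{KT}) and (\ref{L2})
give
$$
\|\Phi(v)\|_{X_T}\le\alpha+4\kappa\eta\cdot2\alpha\le2\alpha,\qquad
\|\Phi(v)(t)\|_2\le\|a\|_2+4\kappa\pi\cdot2\|a\|_2\le2\|a\|_2 .
$$
Thus $\Phi(K)\subset K$. Moreover
$$
\Phi(v)-\Phi(v')=-B(w+v,v-v')-B(v-v',w+v'),
$$
so $\Phi$ is a contraction of $K$ for the $X_T$ norm, with ratio
$6\kappa\eta\le3/4$. The resulting solution is regular because
$\|w+v\|_{X_T}\le3\kappa<1/(2\eta)$. $\blacksquare$

\bigskip

Now let $u_0$ be as in Theorem~\ref{main}, and fix $0<\epsilon\le\kappa/2$.

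\medskip

\textbf{1. The small solution.} For $\phi\in\mathcal S$ put $v_0=\PP\phi$ and
$w_0=u_0-v_0=\PP(u_0-\phi)$. Both fields are divergence-free, and
$v_0\in L^2\cap L^4$. By (\ref{KT}) we can choose $\phi$ so that
$\|e^{t\Delta}w_0\|_{X_\infty}\le\epsilon/2$. Lemma~\ref{fix}, applied to the
zero solution with $T=\infty$, gives a global solution $w$ with datum $w_0$
and $\|w\|_{X_\infty}\le\epsilon$.

This solution stays small in $\dB$. The fact is known~\cite{ADT}, and here is
a direct proof. Fix $t>0$ and let
$W=e^{s\Delta}w_0-B(\mathbf 1_{(0,t)}w,w)$, where $\mathbf 1_{(0,t)}$ is a
cut-off in time. By (\ref{semi}), $W^t(s)=e^{s\Delta}w(t)$. Hence
(\ref{shift}) and (\ref{KT}) give
\begin{equation}\label{wsmall}
\|w(t)\|_{\dB}\le\|W^t\|_{X_\infty}\le2(\epsilon/2+\eta\epsilon^2)\le2\epsilon .
\end{equation}

\medskip

\textbf{2. The maximal solution.} By (\ref{shift}),
$\|w^\tau\|_{X_\infty}\le\kappa$ for every $\tau\ge0$. With
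$c=(\kappa/C_0)^4$, Lemma~\ref{fix} and (\ref{L4}) therefore yield:

\begin{itemize}
\item[$(R)$] \emph{If $\tau\ge0$, $a\in L^2\cap L^4$ is divergence-free and
$h\|a\|_4^4\le c$, then there is a regular solution $U$ on $[0,h)$ with datum
$w(\tau)+a$ such that $U-w^\tau$ is bounded in $L^2$.}
\end{itemize}

Let $T^*$ be the supremum of the times $T$ for which there is a regular
solution on $[0,T)$ with datum $u_0$ whose difference with $w$ is bounded in
$L^2$ on $(0,T')$ for each $T'<T$. Taking $\tau=0$ and $a=v_0$ in $(R)$ shows
that $T^*>0$. By Proposition~\ref{uniq}, all these solutions are restrictions
of a single regular solution $u$ on $[0,T^*)$. Put $v=u-w$ and fix
$t_0\in(0,T^*)$.

\medskip

\textbf{3. The energy estimate.} On each compact subinterval of $[t_0,T^*)$,
the fields $u$ and $w$ are bounded and $v$ is bounded in $L^2$. So
$$
F=u\otimes u-w\otimes w=u\otimes v+v\otimes w
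$$
is square integrable there, and (\ref{stokes}) applies to $v$ from time
$t_0$. The term $u\otimes v$ contributes $\int u\cdot\nabla|v|^2\,dx$. This
vanishes, because $u$ is bounded and divergence-free and $|v|^2\in W^{1,1}$
for almost every $t$. Since $\|w(t)\|_\infty\le\epsilon/\sqrt t$, we obtain
$$
\frac d{dt}\|v\|_2^2+2\|\nabla v\|_2^2\le2\|w\|_\infty\|v\|_2\|\nabla v\|_2
\le\|\nabla v\|_2^2+\frac{\epsilon^2}t\|v\|_2^2 .
$$
Multiplying by $t^{-\epsilon^2}$ and integrating gives
\begin{equation}\label{energy}
\|v(t)\|_2^2+\int_{t_0}^t\|\nabla v\|_2^2\,ds
\le(t/t_0)^{\epsilon^2}\|v(t_0)\|_2^2,\qquad t_0\le t<T^*.
\end{equation}

\medskip

\textbf{4. The solution is global.} Suppose that $T^*<\infty$. By
(\ref{lady}) and (\ref{energy}), $\|v(t)\|_4^4$ is integrable on $(t_0,T^*)$.
The function $(T^*-t)^{-1}$ is not, so some $\tau\in(t_0,T^*)$ satisfies
$$
2(T^*-\tau)\,\|v(\tau)\|_4^4\le c .
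$$
Apply $(R)$ with $a=v(\tau)$ and $h=2(T^*-\tau)$. The resulting solution $U$
has datum $u(\tau)$, so it agrees with $u^\tau$ on $[0,T^*-\tau)$ by
Proposition~\ref{uniq}. Setting $u(\tau+t)=U(t)$ therefore extends $u$ to a
regular solution on $[0,\tau+h)$, and $u-w$ is bounded in $L^2$ on this
interval. As $\tau+h>T^*$, this contradicts the definition of $T^*$. Hence
$T^*=\infty$.

\medskip

Finally, $v$ is bounded in $L^2$ on $(0,t_0]$. Together with (\ref{embed}),
(\ref{wsmall}) and (\ref{energy}), this gives
\begin{equation}\label{growth}
\|u(t)\|_{\dB}\le2\epsilon+\|v(t)\|_2
\le C(\epsilon,u_0)\,(1+t^{\epsilon^2/2})\qquad\text{for all }t>0 .
\end{equation}

\subsection{Uniqueness in $\mathcal E$ and end of the proof}\label{secuniq}

\textsc{Proof of Proposition~\ref{uniq}:} Let $u$ and $\tilde u$ be the two
solutions. Let $\tau\in[0,T]$ be the largest time such that $u=\tilde u$ on
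$(0,\tau)$, and suppose that $\tau<T$. Subtract the two equations
(\ref{mild}). The integrals over $(0,\tau)$ cancel, so
$u(\tau)=\tilde u(\tau)$, and $z=u^\tau-\tilde u^\tau$ satisfies
$$
z=-B(u^\tau,z)-B(z,\tilde u^\tau).
$$
By $(ii)$, for small $h$ we have $z\in X_h$ and
$\theta:=\eta(\|u^\tau\|_{X_h}+\|\tilde u^\tau\|_{X_h})<1$. Then (\ref{KT})
gives $\|z\|_{X_h}\le\theta\|z\|_{X_h}$. Hence $z=0$ on $(0,h)$, which
contradicts the choice of $\tau$. $\blacksquare$

\bigskip

\textsc{Proof of Theorem~\ref{main}:} The global solution $u$ of
Section~\ref{seccons} is regular, so it belongs to $\mathcal E$. By
Proposition~\ref{uniq}, it is the only solution in $\mathcal E$ and it extends
the local Koch--Tataru solution. In particular, $u$ does not depend on
$\epsilon$ or $\phi$. Given $\delta>0$, choose $\epsilon$ with
$\epsilon^2/2\le\delta$; then (\ref{growth}) is the required estimate. Lastly,
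by (\ref{wsmall}), $u(t)$ lies within $2\epsilon$ of $L^2$ in $\dB$ for every
small $\epsilon$. Since $L^2\subset\Sb$ by (\ref{embed}), we get
$u(t)\in\Sb$. $\blacksquare$

\section{Conclusion}

The splitting of the datum and the energy estimate (\ref{energy}) come from
\cite{GP,G1}. The other steps of the proof in \cite{G1} are replaced as
follows.
\begin{itemize}
\item Finite energy of $v$ is obtained there from a lemma on propagation of
regularity and a bilinear estimate in a space carrying a weighted $\dot H^1$
norm. Here it is a constraint in the contraction, preserved by (\ref{L2}).
\item The global solution is built there by regularisation and a weak limit.
It is then placed in $\mathcal E$ by two more fixed-point arguments, which use
$L^4_tL^4_x$ bilinear estimates and Lorentz spaces. Here Step~4 replaces all
of this, and membership in $\mathcal E$ holds by construction.
\item Uniqueness is derived there from a local uniqueness result and a lemma
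on weak continuity. Here the local contraction argument is enough, since the
past cancels in the integral equation.
\end{itemize}

\end{document}
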